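\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{construction}[subsection]{Construction}
\numberwithin{equation}{section}

\newcommand\ba{\mathbb A}
\newcommand\bc{\mathbb C}
\newcommand\bg{\mathbb G}
\newcommand\bp{\mathbb P}
\newcommand\bq{\mathbb Q}
\newcommand\bz{\mathbb Z}
\newcommand\bn{\mathbf n}
\newcommand\scd{\mathscr D}
\newcommand\scl{\mathscr L}
\newcommand\sco{\mathscr O}
\newcommand\scp{\mathscr P}
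\newcommand\scs{\mathscr S}
\newcommand\sct{\mathscr T}
\newcommand\red{\mathrm{red}}
\newcommand\bin{\mathrm{bin}}
\DeclareMathOperator\spec{Spec}
\DeclareMathOperator\proj{Proj}
\DeclareMathOperator\sym{Sym}
\DeclareMathOperator\res{Res}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\aut{Aut}
\DeclareMathOperator\sel{Sel}
\DeclareMathOperator\coker{coker}
\DeclareMathOperator\rk{rank}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Spin{Spin}

\title[Parameterizing torsion in class groups]{The exact range of the resultant parameterization of torsion in class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Landesman parameterized $n$-torsion in class groups of quadratic fields by pairs of binary forms with unit resultant. We remove all hypotheses from his theorem and extend it to cubic covers, to pairs of torsion classes on double covers, and to rings defined by binary forms. We then show that the first two extensions are the only ones possible for general covers. For $d,n\geq 2$, covers of degree $d$ with $r\geq 1$ torsors under $\mu_n$ are parameterized by an open subset of a representation of a connected group, reductive or not, if and only if $d+r\leq 4$.
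\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how far Landesman's description of $n$-torsion in class groups of quadratic fields \cite{La} extends. He considers pairs $(q,\xi)$ of binary forms of degrees $2$ and $n$ whose resultant is a unit, modulo a connected non-reductive group $G_n$. His main theorem \cite[Theorem 1.3]{La} identifies the points of this quotient above a double cover $X\to B$, provided that $B$ is normal and integral, the cover is generically \'etale, and $n\geq 3$. He asks for an analog for covers of degree $3$ \cite[Remark 1.6]{La}, and expects further analogs for higher moments and for rings defined by binary forms \cite[Remark 1.8]{La}. We construct such analogs for cubic covers, for second moments of double covers, and for binary forms of every degree. We also prove that for general covers there are no others.

The most elementary of our statements is the following. Let $R$ be a ring which is free of rank $3$ over $\bz$, and let $I$ be an invertible $R$-module. A basis of $I$ embeds $\spec R$ in $\bp^2_\bz$ as the locus $V(M)$ where a $2\times 3$ matrix $M$ of linear forms drops rank. For a ternary form $\xi$ of degree $n$, there is an integer polynomial $\res(M,\xi)$ in the coefficients which vanishes exactly when $V(M)$ meets $V(\xi)$; see \S\ref{resultant}.

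\begin{theorem}\label{thm:criterion}
Let $n\geq 1$. The class of $I$ is $n$-torsion if and only if $\res(M,\xi)=\pm1$ for some form $\xi\in\bz[x,y,z]$ of degree $n$.
\end{theorem}

To enumerate torsion classes, one also has to know when two pairs should be identified. Call two pairs $(M,\xi)$ equivalent if they are related by a change of variables in $\GL_3(\bz)$, by row and column operations in $\GL_2(\bz)\times\GL_3(\bz)$ of equal determinant, and by adding to $\xi$ an element of the ideal of $2\times2$ minors of $M$. For second moments of quadratic fields we use a $2\times2\times2$ integer cube $v$, the quadratic forms $q_1,q_2$ attached to two of its three directions, and binary forms $\xi_i$ in the same variables as $q_i$. Triples $(v,\xi_1,\xi_2)$ are taken up to $\GL_2(\bz)^3$ and adding multiples of $q_i$ to $\xi_i$. For a number field $K$, write $\sel_n(K)=H^1(\spec\sco_K,\mu_n)$. This group is an extension of $\operatorname{Cl}(K)[n]$ by $\sco_K^\times/(\sco_K^\times)^n$.

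\begin{theorem}\label{thm:orbits}
Let $n,n_1,n_2\geq 1$.
\begin{enumerate}
\item For a cubic field $K$, the classes of pairs $(M,\xi)$ with $\deg\xi=n$, $\res(M,\xi)=\pm1$ and $V(M)\simeq\spec\sco_K$ are in bijection with $\sel_n(K)/\aut(K)$.
\item For a quadratic field $K$, the classes of triples $(v,\xi_1,\xi_2)$ with $\deg\xi_i=n_i$, $\res(q_i,\xi_i)=\pm1$ and $V(q_1)\simeq\spec\sco_K$ are in bijection with $(\sel_{n_1}(K)\times\sel_{n_2}(K))/\aut(K)$.
\end{enumerate}
\end{theorem}

Both theorems come from a statement over a general base. Fix $d\geq2$ and a tuple $\bn=(n_1,\dots,n_r)$ of positive integers. Let $\sct_{d,\bn}$ be the stack of degree $d$ covers $g\colon X\to B$ with a $\mu_{n_i}$-torsor on $X$ for each $i$. Landesman works with a variant. Put $T_g=g_*\bg_m/\bg_m$, and let $\scs_{d,\bn}$ be the stack of degree $d$ covers with, for each $i$, a $T_g$-torsor and a trivialization of its $n_i$-th power. The isomorphism classes in these two stacks above a fixed cover $X\to B$ are, respectively,
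\[
\Big(\prod_i H^1(X,\mu_{n_i})\Big)\Big/\aut(X/B)
\qquad\text{and}\qquad
\Big(\prod_i H^1\big(B,T_g\xrightarrow{\times n_i}T_g\big)\Big)\Big/\aut(X/B).
\]
We write $\sct^\bin_{d,n}$ and $\scs^\bin_{d,n}$ for the versions with $r=1$ in which $X$ is given as a divisor in the projectivization of a rank $2$ vector bundle.

\begin{theorem}\label{thm:base}
Let $(d,r)$ be $(2,1)$, $(2,2)$ or $(3,1)$, and let $\bn$ be arbitrary. Construction \ref{con:main} gives the complement $U$ of a resultant hypersurface in an affine space over $\bz$, a group $G$ acting on $U$, a central subgroup $\mu=\prod\mu_{n_i}$ acting trivially, and morphisms
\[
[U/G]\to\sct_{d,\bn},\qquad [U/(G/\mu)]\to\scs_{d,\bn}.
\]
\begin{enumerate}
\item If $d=2$, both are equivalences of stacks.
\item If $d=3$, both are bijective on isomorphism classes over every affine scheme. Over such a scheme they are surjective on automorphism groups, with kernel the sections of a vector bundle of rank $(n_1-1)(n_1-2)$.
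\end{enumerate}
For every $d\geq2$ and $n\geq1$, the same construction gives morphisms to $\sct^\bin_{d,n}$ and $\scs^\bin_{d,n}$, with $U$ open in an affine space, which are bijective on isomorphism classes over every affine scheme.
\end{theorem}

For $(d,r)=(2,1)$ and $n\geq3$, the group $G/\mu$ is $G_n$. So \cite[Theorem 1.3]{La} holds for every scheme $B$ and every double cover, and with $G/\mu$ in place of $G_n$ it holds for every $n\geq 1$.

Our main result is that the list of pairs $(d,r)$ in Theorem \ref{thm:base} cannot be enlarged. A \emph{linear parameterization} of a stack $\mathscr Y$ over $\bz$ consists of a smooth affine group scheme $G$ with connected fibers, an invariant open subscheme $U$ of a linear representation of $G$, and a morphism $[U/G]\to\mathscr Y$ which is bijective on isomorphism classes over every affine scheme. The group need not be reductive, and the representation need not be irreducible.

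\begin{theorem}\label{thm:main}
Let $d\geq2$, $n\geq2$ and $r\geq1$, and let $\bn=(n,\dots,n)$ have length $r$. Then $\sct_{d,\bn}$ has a linear parameterization if and only if
\[
d+r\leq4.
\]
The same is true of $\scs_{d,\bn}$, except possibly when $n=d\leq 3$ and $d+r>4$. In particular, Landesman's stack $\scs_{d,(n)}$ has a linear parameterization if and only if $d\leq3$.

The nonexistence statements remain true over $\bc$, even if bijectivity is required only over fields.
\end{theorem}

\begin{remark}
The tensors we use to describe line bundles are known. Binary quadratic forms over a general base are treated by Wood \cite{Wo1}. Cubes and $2\times3\times3$ boxes are due to Bhargava \cite{Bh1,Bh2}, and $2\times d\times d$ boxes to Wood \cite{Wo2}. Symmetric versions of these tensors describe $3$-torsion for quadratic rings, and $2$-torsion for cubic rings and rings of binary forms. The idea of reaching every $n$ by adjoining a form of degree $n$, modulo the ideal of the cover, is Landesman's. Theorem \ref{thm:base} combines these two sources.
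\end{remark}

\begin{remark}
A linear parameterization as in Theorem \ref{thm:main} is a prehomogeneous vector space. The irreducible ones were classified by Sato and Kimura \cite{SK}, and Wright and Yukie \cite{WY} used them to parameterize field extensions of degree at most $5$. That classification does not decide our question by inspection, since already Landesman's spaces lie outside it. Moreover, quartic and quintic fields do have prehomogeneous parameterizations, and for $d\leq4$ the finite groups involved are solvable. So the obstruction has to detect how the Galois group acts on the torsion classes. The case $r=1$ of Theorem \ref{thm:main} does not conflict with the result on binary forms, because binary forms of degree at least $4$ have moduli.
\end{remark}

\begin{remark}
We prove no counting results. As in \cite[Remark 1.8]{La}, Theorem \ref{thm:orbits} turns certain moments of class groups into counts of orbits of integer points with resultant $\pm1$. See \cite{BC} for work on this equation in the quadratic case.
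\end{remark}

\subsection{Overview}
In \S\ref{sec:stacks} we present stacks of covers with line bundles as quotients. In \S\ref{sec:resultant} we prove Theorems \ref{thm:criterion}--\ref{thm:base} and the existence part of Theorem \ref{thm:main}. The rest of the paper concerns nonexistence. In \S\ref{sec:stages} we compute a generic stabilizer in stages, and attach to each of its permutation representations an abelian group $P$, which records line bundles on the corresponding cover. In \S\ref{sec:irreducible} we compute $P$ for irreducible representations. We treat degrees at least $3$ in \S\ref{sec:higher}, where quartic covers are controlled through their cubic resolvents, and degree $2$ in \S\ref{sec:double}. The proof of Theorem \ref{thm:main} is completed in \S\ref{sec:conclusion}.

\subsection{Notation}
A cover is a finite locally free morphism. Torsors and cohomology are taken in the fppf topology. We put $\bp(E)=\proj\sym E$, and $\sym^kE=0$ for $k<0$. From \S\ref{sec:stages} on, groups are linear algebraic groups over $\bc$, possibly disconnected. We write $H^0$ for the identity component, $X(H)$ for the character group, $R_u(H)$ for the unipotent radical, and $H_\red=H/R_u(H)$.

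\section{Stacks of covers with line bundles}\label{sec:stacks}

Let $g\colon X\to B$ be a cover of degree $d$, let $\scl$ be a line bundle on $X$, and put $E=g_*\scl$. Let $I_n$ be the kernel of $\sym^nE\to g_*\scl^{n}$, and let $I=\bigoplus_{n\geq1} I_n$.

\begin{lemma}\label{lem:quadrics}
For $n\geq1$ the map $\sym^nE\to g_*\scl^n$ is surjective, and $I_n=I_2\cdot\sym^{n-2}E$. Moreover $X=\proj(\sym E/I)\subset\bp(E)$, with $\sco(1)|_X=\scl$.
\end{lemma}

\begin{proof}
Locally on $B$ we may assume that $\scl=\sco_X$ and that $E$ has a basis $e_0=1,e_1,\dots,e_{d-1}$. Then $e_0^{n-1}E\subset\sym^nE$ maps isomorphically to $g_*\scl^n$. The multiplication table of $X$ gives elements $e_ie_j-e_0\ell_{ij}\in I_2$ with $\ell_{ij}\in E$. Modulo these, every form of degree $n$ lies in $e_0^{n-1}E$. All the claims follow.
\end{proof}

In particular $I_n$ is locally free and commutes with base change. Let $\scp_{d,r}$ be the stack of degree $d$ covers with $r$ line bundles $\scl_i$, and put $E_i=g_*\scl_i$. Let $\scp_d^\bin$ be the stack of triples $(A,X,\scl)$, where $A$ is a rank $2$ bundle, $X\subset\bp(A)$ is a relative divisor of degree $d$, and $\scl$ is a line bundle on $X$. We use the same letter for a vector bundle and for the standard representation of its structure group.

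\begin{proposition}\label{prop:presentations}
Each stack in the table is equivalent to $[V_0^\circ/G_0]$ for an open subscheme $V_0^\circ\subset V_0$.
\[
\begin{array}{l|l|l|l}
&V_0&\text{ranks}&G_0\\ \hline
\scp_{2,1}&\Hom(N,\sym^2E)&N,E:\ 1,2&\bg_m\times\GL_2\\
\scp_d^\bin&\Hom(N,A\otimes E)&A,N,E:\ 2,d,d&\GL_2\times\GL_d\times\GL_d\\
\scp_{2,2}&\Hom(N,E_2\otimes E_1)&E_2,N,E_1:\ 2,2,2&\GL_2^3\\
\scp_{3,1}&\Hom(A,N\otimes E)&A,N,E:\ 2,3,3&(\GL_2\times_{\det}\GL_3)\times\GL_3
\end{array}
\]
For each $i$ there are a representation $F_i$ of $G_0$ and an equivariant map $V_0\to\Hom(F_i,\sym^2E_i)$ such that, over $V_0^\circ$, the image of $F_i$ is the bundle $I_2$ of $\scl_i$. This map is linear in the first row and quadratic in the others.
\end{proposition}

\begin{proof}
For $\scp_{2,1}$, take $N=I_2$, a line subbundle of $\sym^2E$. Conversely, such a subbundle cuts out a double cover $X\subset\bp(E)$. We have $g_*\sco_X(1)=E$ because $\sco(-1)$ has no cohomology. Thus $V_0^\circ$ is the locus of nowhere vanishing quadratic forms.

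For $\scp_d^\bin$, view $v\in V_0$ as a map $N\otimes\sco(-1)\to E\otimes\sco$ on $\bp(A)$. Let $V_0^\circ$ be the locus where $\det v$ is nonzero on every fiber and $v$ has corank at most $1$ everywhere. Then $\scl=\coker v$ is a line bundle on $X=V(\det v)$. Taking cohomology gives
\[
g_*\scl=E,\qquad N=\ker\big(A\otimes E\to g_*\scl(1)\big).
\]
Conversely, given $(A,X,\scl)$, use these formulas to define $E$, $N$ and $v$. Locally in the fppf topology, $X=\spec\sco_B[t]/(f)$ lies in an affine chart, with $f$ monic, and $\scl$ is trivial. Then $v$ is the characteristic matrix of multiplication by $t$, so it has determinant $f$ and cokernel $\scl$. Hence the two constructions are inverse.

The $2\times2$ minors of $v$, regarded as a $2\times d$ matrix with entries in $E$, give a map $\wedge^2N\otimes\det A^\vee\to\sym^2E$. In the local description, its image is spanned by the elements $(tu)\cdot w-u\cdot(tw)$ for $u,w\in E$. These lie in $I_2$, and modulo them $t^i\cdot w$ is congruent to $1\cdot(t^iw)$. So they span $I_2$.

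By the first case, a degree $2$ divisor $X\subset\bp(A)$ is the same as a double cover with a line bundle $\scl_2$, where $A=E_2$. Hence $\scp_{2,2}=\scp_2^\bin$. The ideal of $\scl_2$ is generated by $q_2=\det v$, and that of $\scl_1$ by the single minor $q_1$. If $v$ vanishes at a point of $\bp(A)$, then $q_1=0$ on that fiber. Therefore $V_0^\circ$ is exactly the locus where $q_1$ and $q_2$ vanish on no fiber.

For $\scp_{3,1}$, take $N=I_2$, of rank $3$, and $A=\ker(N\otimes E\to I_3)$, of rank $9-7=2$. With $\Sigma=\sym E$, we get a complex
\begin{equation}\label{eq:HB}
0\to A\otimes \Sigma(-3)\xrightarrow{M}N\otimes \Sigma(-2)\to \Sigma\to \Sigma/I\to0
\end{equation}
with locally free graded pieces. Over a field $k$, the element $e_0$ of Lemma \ref{lem:quadrics} is a nonzerodivisor on $\Sigma/I$, with quotient $k[x,y]/(x,y)^2$. So the minimal resolution of $\Sigma/I$ has the shape \eqref{eq:HB}. Thus \eqref{eq:HB} is exact on fibers, and hence exact. We apply the Hilbert--Burch theorem \cite[Theorem 20.15]{Ei}, after reducing to a noetherian base. It shows that $N\to\sym^2E$ is given by the signed minors of $M$, for a unique isomorphism $\det A\simeq\det N$.

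Conversely, let $V_0^\circ$ be the locus where $V(M)$ is finite on every fiber, and let $I$ be the ideal of minors. By the same theorem, \eqref{eq:HB} is exact on every fiber, and there $\Sigma/I$ is Cohen--Macaulay with Hilbert function $1,3,3,\dots$. Hence \eqref{eq:HB} is exact, $V(M)$ is a cover of degree $3$, and $E=g_*\sco(1)$. So these constructions are again inverse.
\end{proof}

A $\mu_n$-torsor on $X$ is a line bundle $\scl$ with a nowhere vanishing section of $\scl^n$, and line bundles on $X$ are $g_*\bg_m$-torsors on $B$. This gives a morphism $\sct_{d,\bn}\to\scs_{d,\bn}$.

\begin{lemma}\label{lem:gerbe}
The morphism $\sct_{d,\bn}\to\scs_{d,\bn}$ is a gerbe under the group $\mu=\prod\mu_{n_i}$ of scalings of the $\scl_i$. The same holds for $\sct_{d,n}^\bin\to\scs_{d,n}^\bin$.
\end{lemma}

\begin{proof}
We may take $r=1$. Locally, an object of $\scs_{d,(n)}$ above $X$ is the trivial torsor with a section of $T_g$, and this section lifts locally to a unit $u$ on $X$. A morphism between the images of $u$ and $u'$ is locally the class of a unit $a$ with $a^nu=cu'$ for some $c\in\bg_m$. Dividing $a$ by an $n$-th root of $c$ gives a morphism in $\sct_{d,(n)}$, which is unique up to $\mu_n$.
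\end{proof}

\section{Orbits with unit resultant}\label{sec:resultant}

We now adjoin the forms $\xi_i$ to the presentations just found.

\begin{construction}\label{con:main}
For any row of Proposition \ref{prop:presentations}, put
\[
\Xi=\bigoplus_i\sym^{n_i}E_i,\qquad F=\bigoplus_iF_i\otimes\sym^{n_i-2}E_i .
\]
Multiplication by the quadrics gives an equivariant map $m\colon V_0\to\Hom(F,\Xi)$. Let $G=F\rtimes G_0$ act on $V_0\oplus\Xi$, with $\alpha\in F$ acting by $(v,\xi)\mapsto(v,\xi+m(v)\alpha)$. Let $U$ be the open locus where $v\in V_0^\circ$ and each $\xi_i$ vanishes nowhere on the cover defined by $v$. Scaling the $\scl_i$ defines a central subgroup $\mu=\prod\mu_{n_i}$ of $G_0$, which acts trivially on $V_0$, $F$ and $\Xi$.
\end{construction}

For $\scp_{2,1}$, the group $G/\mu$ acts faithfully on pairs $(q,\xi)$. It is generated by $\GL_2$, the separate scalings of $q$ and $\xi$, and the addition of multiples of $q$ to $\xi$. For $n\geq3$ this is the group $G_n$ of \cite[Definition 4.2]{La}.

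\subsection{The resultant}\label{resultant}
For $\scp_{2,1}$ and $\scp_{2,2}$, the locus $U$ is where $\prod_i\res(q_i,\xi_i)$ is a unit. For $\scp_{3,1}$, consider the tuples $(M,\xi,a,p)$ with $(a,p)\in\bp^1\times\bp^2$, $aM(p)=0$ and $\xi(p)=0$. These are four independent linear conditions on $(M,\xi)$. So the tuples form a vector bundle over $(\bp^1\times\bp^2)_\bz$, whose dimension is one less than that of $V_0\oplus\Xi$. Its projection to $V_0\oplus\Xi$ is proper. The fiber over $(M,0)$ is finite and nonempty when $V(M)$ is three distinct points. Hence the image is an irreducible hypersurface, and we let $\res(M,\xi)$ be its irreducible equation, which is unique up to sign. Over a field, $\res(M,\xi)\neq0$ if and only if $V(M)\cap V(\xi)=\emptyset$, and this forces $V(M)$ to be finite. So $U$ is again the locus where the resultant is a unit.

\begin{proof}[Proof of Theorem \ref{thm:base}]
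Let $\overline U$ be the locus of nowhere vanishing sections in the vector bundle $\bigoplus g_*\scl_i^{n_i}$ over $V_0^\circ$. By Proposition \ref{prop:presentations}, $[\overline U/G_0]$ is the relevant stack $\sct$. By Lemma \ref{lem:gerbe}, both $\scs$ and $[\overline U/(G_0/\mu)]$ are the rigidification of $\sct$ along $\mu$, so they are equivalent \cite[Theorem 5.1.5]{ACV}.

Let $G_1$ be $G_0$ or $G_0/\mu$. Restricting forms to the cover gives
\[
[U/(F\rtimes G_1)]\to[\overline U/G_1].
\]
Fix a $B$-point of the target. By Lemma \ref{lem:quadrics}, twisting $F\to\bigoplus I_{n_i}$ gives a surjection of vector bundles $\mathcal F\to\mathcal I$ on $B$. Call its kernel $\mathcal K$. The lifts of the given sections to forms are an $\mathcal I$-torsor. The fiber of our morphism is the stack of lifts of this torsor to an $\mathcal F$-torsor, which is a gerbe under $\mathcal K$.

If $d=2$, then $\mathcal K=0$ and the morphism is an equivalence. If $B$ is affine, then $H^2(B,\mathcal K)=H^1(B,\mathcal K)=0$. So the gerbe has exactly one isomorphism class of sections, with automorphism group $H^0(B,\mathcal K)$. For $\scp_{3,1}$, the resolution \eqref{eq:HB} shows that $\mathcal K$ is the twist of $A\otimes\sym^{n_1-3}E$, which has the stated rank.
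\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:criterion} and \ref{thm:orbits}]
By Lemma \ref{lem:quadrics}, every element of $I^{\otimes n}$ is the restriction of a form $\xi$. It generates $I^{\otimes n}$ exactly when $\res(M,\xi)=\pm1$. This proves Theorem \ref{thm:criterion}. Vector bundles on $\spec\bz$ are free, so every $G$-torsor over $\bz$ is trivial. Thus $U(\bz)/G(\bz)$ is the set of isomorphism classes in $[U/G](\bz)$, and Theorem \ref{thm:orbits} follows from Theorem \ref{thm:base}.
\end{proof}

The action of $G$ is not linear when $m$ is quadratic. This can be repaired with auxiliary variables, in the manner of Higman's linearization trick.

\begin{proposition}\label{prop:linear}
All the stacks $\sct$ and $\scs$ in Theorem \ref{thm:base} have linear parameterizations.
\end{proposition}

\begin{proof}
We may assume that $m$ is quadratic. Let $F'$ be the lattice of pairs $(\alpha,b)$, where $\alpha\in F$ and $b\colon V_0\times V_0\to\Xi$ is bilinear with $b(v,v)=m(v)\alpha$. Every integral quadratic map comes from an integral bilinear map, so $F'\to F$ is surjective. Replacing $F$ by $F'$ in the proof of Theorem \ref{thm:base} only enlarges $\mathcal K$. Hence it preserves bijectivity over affine schemes.

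Let $V=V_0\oplus\Hom(V_0,\Xi)\oplus\Xi\oplus\bz$. Let $(\alpha,b)\in F'$ and $\beta\in\Hom(V_0,\Xi)$ act by
\[
(v,\eta,\xi,t)\mapsto\big(v,\ \eta+b(v,\cdot)-t\beta,\ \xi+\beta(v),\ t\big),
\]
and let $c\in\bg_m$ send this point to $(v,\eta,c^{-1}\xi,ct)$. This is a linear action of
\[
G'=\big(F'\oplus\Hom(V_0,\Xi)\big)\rtimes(G_1\times\bg_m).
\]
Where $t$ is a unit, the map $(v,\eta,\xi,t)\mapsto(v,t\xi+\eta(v))$ is a torsor under the normal subgroup $\Hom(V_0,\Xi)\rtimes\bg_m$, with section $t=1$, $\eta=0$. The induced action of $F'\rtimes G_1$ on $V_0\oplus\Xi$ is the original one. So the preimage $U'$ of $U$ satisfies $[U'/G']\simeq[U/(F'\rtimes G_1)]$.
\end{proof}

\begin{example}
Let $R=\bz[t]/(t^3+3t^2+7t+4)$, the maximal order of discriminant $-283$. The ideal $I=(2,t)$ has basis $(x,y,z)=(2,t,t^2)$. Listing this basis above its multiple by $t$ gives
\[
M=\begin{pmatrix}x&y&z\\2y&z&-2x-7y-3z\end{pmatrix}.
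\]
The form $\xi=x^2+4xy+3y^2+yz$ takes the value $t$ at $(2,t,t^2)$. Since $t$ has norm $-4$, it generates $I^2$, and so $\res(M,\xi)=\pm1$.
\end{example}

\section{Generic stabilizers in stages}\label{sec:stages}

We now work over $\bc$. Call an action \emph{prehomogeneous} if it is an action by affine transformations on an affine space, with a dense orbit. Call it \emph{irreducible} if its linear part is.

\begin{notation}\label{not:stage}
Given a prehomogeneous action of $L$ on $\ba$, let $U$ be the dense orbit and let $x\in U$. Put $H=L_x$ and $K=H\cap L^0$. Since $U$ is connected, $L=L^0H$, and so $Q:=H/K=\pi_0(L)$. Let $\scd$ be the set of irreducible hypersurfaces in $\ba\smallsetminus U$. Their equations are the irreducible relative invariants of $L^0$.
\end{notation}

\begin{lemma}\label{lem:characters}
\begin{enumerate}
\item The restriction $X(L)\to X(H)$ is surjective.
\item There is an exact sequence of $Q$-modules $0\to\bz^\scd\to X(L^0)\to X(K)\to0$. In particular, the torsion of $X(K)$ embeds in $(\bq/\bz)^\scd$.
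\item Suppose the action is irreducible. Then either $R_u(L)$ is transitive on $\ba$, or $R_u(L)$ acts trivially and $L$ has a fixed point. In both cases $Q$ has at most one orbit on $\scd$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Picard group of the smooth stack $[\ba/L]$ is $X(L)$. It surjects onto the Picard group $X(H)$ of the open substack $[U/L]$. This proves (1). Characters of $L^0$ which are trivial on $K$ are the same as units on $U$ modulo constants, and these form $\bz^\scd$. Together with (1) for $L^0$, and the fact that $X(L^0)$ is torsion-free, this proves (2).

In (3), the linear part of the action of $R_u(L)$ is trivial. So $R_u(L)$ acts through an invariant space of translations, which is everything or zero. In the first case $\scd$ is empty. In the second case the reductive group $L_\red$ has a fixed point, and we may assume that $L$ acts linearly and faithfully. By (2), the number of orbits on $\scd$ is at most the rank of $X(L^0)^Q$. This is the dimension of the center of $L$, which is at most $1$ by Schur's lemma.
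\end{proof}

If $W'$ is an invariant space of translations, then $L$ acts prehomogeneously on $\ba/W'$. The stabilizer of the image of $x$ acts prehomogeneously on the fiber through $x$, with stabilizer $H$. This standard way of splitting an action (compare \cite{Ru2}) suggests the following definition.

\begin{definition}\label{def:accessible}
A group $H$ is \emph{accessible} if there is a chain $G=H_0\supset H_1\supset\dots\supset H_m=H$ in which $G$ is connected and each $H_i$ is the generic stabilizer of an irreducible prehomogeneous action of $H_{i-1}$ of positive dimension.
\end{definition}

The generic stabilizer of any prehomogeneous action of a connected group is accessible. We will argue by induction on $\dim G/H$. If $m\geq2$, we use Notation \ref{not:stage} for the last step, with $L=H_{m-1}$. The induction hypothesis then applies to $L\subset G$ and to $K\subset L^0$. If $m=1$, then by Lemma \ref{lem:characters}(3) either $H$ is connected or the action is an irreducible linear representation.

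\begin{definition}
Let $\phi\colon H\to S_e$ be transitive, and let $H^+$ be the stabilizer of a point. Put
\[
P(H,\phi)=\coker\big(X(H)\to X(H^+)\big).
\]
\end{definition}

This is a finitely generated abelian group. Since $X(H)_\bq=X(H^0)_\bq^H$, we have
\begin{equation}\label{eq:rank}
\rk P(H,\phi)=\dim X(H^0)_\bq^{H^+}-\dim X(H^0)_\bq^{H}.
\end{equation}
If $U=G/H$ with $G$ connected, then $\pi_1(U)$ surjects onto $\pi_0(H)$ with central kernel, and $\pi_2(U)=\ker(\pi_1(H^0)\to\pi_1(G))$. Hence, up to trivial summands, $X(H^0)_\bq$ is dual to $\pi_2(U)_\bq$ as a representation of $\pi_1(U)$. Removing a closed subset of codimension at least $2$ from a smooth variety changes neither $\pi_1$ nor $\pi_2$.

The next lemma describes how $P$ changes in one stage.

\begin{lemma}\label{lem:stage}
Keep Notation \ref{not:stage}, and let $\phi\colon H\to S_e$ be transitive with $e\in\{2,3\}$.
\begin{enumerate}
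\item If $\phi(K)=1$, then $\phi$ extends to $L$ and $P(L,\phi)\to P(H,\phi)$ is surjective.
\item Otherwise $\phi|_K$ is transitive. Let $\Pi$ be the kernel of $P(H,\phi)\to P(K,\phi)$. Let $\Delta$ be the group of characters of $K$ which are trivial on $K^+$; it has order $1$ or $e$. For $\chi\in X(H^+)$ with class in $\Pi$, let $\Omega_\chi$ be the $\Delta$-torsor of extensions of $\chi|_{K^+}$ to $K$. Then $Q$ acts on $\Omega_\chi$, and it has a fixed point if and only if $\chi=0$ in $\Pi$.
\item In case (2), call $c\in\scd$ a \emph{branch component} if the $c$-coordinate $\Delta\to\bq/\bz$ is nonzero. The stabilizer $Q_c$ of a branch component acts trivially on $\Omega_\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $\phi$ factors through $Q=\pi_0(L)$, and we apply Lemma \ref{lem:characters}(1) to $L^+$.

In (2), we have $H=KH^+$, and $Q=H^+/K^+$ acts on $\Omega_\chi$ by conjugation. If $\omega$ is a fixed point, then $kh\mapsto\omega(k)\chi(h)$ is a character of $H$ extending $\chi$. Conversely, an extension of $\chi$ restricts to a fixed point.

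For (3), lift $\omega\in\Omega_\chi$ to $\tilde\omega\in X(L^0)$. For $q\in Q$, the element $q\tilde\omega-\tilde\omega$ maps into $\Delta$, so it lies in $\bq^\scd\subset X(L^0)_\bq$. Its $c$-coordinate defines a homomorphism from the finite group $Q_c$ to $\bq$, which must vanish. The $c$-coordinate is injective on $\Delta$, so $q\omega=\omega$ for $q\in Q_c$.
\end{proof}

Branch components exist whenever $\Delta\neq 1$, by Lemma \ref{lem:characters}(2). When $e=2$, the action of $Q$ on $\Omega_\chi$ is a character $u_\chi$, and we obtain an injective homomorphism
\begin{equation}\label{eq:u}
\Pi\hookrightarrow\Hom(Q,\pm1),\qquad\chi\mapsto u_\chi.
\end{equation}
In this case $\phi|_K$ is the monodromy character of $\sqrt f$ on $U$, where $f$ is the product of the equations of the branch components.

\section{Irreducible representations}\label{sec:irreducible}

Let a connected group $G$ act linearly and irreducibly on $V$, with dense orbit $U$ and generic stabilizer $H$. Let $H^\flat$ be the image of $H$ in $\GL(V)$. We first state the classification results that we use.

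\subsection{The classification}\label{SK}
Castling replaces $W\otimes\bc^a$ by $W^\vee\otimes\bc^{b-a}$, where $a<b=\dim W$ and the general linear group acts on the second factor. The loci of maximal rank in these spaces are torsors, under $\SL_a$ and $\SL_{b-a}$, over the punctured cone of the same Grassmannian. So castling preserves $\pi_1(U)$ and $\pi_2(U)$. It also preserves $H^\flat$, which is the stabilizer of a point of that Grassmannian in the image of $G$ in $\PGL(W)$. A representation is \emph{reduced} if no castling lowers its dimension. By \cite[\S7]{SK}, the reduced irreducible prehomogeneous representations are as follows, with scalars understood.
\begin{enumerate}
\item[(I)] There are $29$ regular families. In all of them $X((H^\flat)^0)$ has rank at most $2$.
\item[(II)] There is one other family with a relative invariant, namely $\Sp_{2m}\times\SO_3$ on $\bc^{2m}\otimes\bc^3$ with $m\geq2$.
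\item[(III)] The rest have no relative invariant. They are $W\otimes\bc^a$ with $\SL_a$ acting on the second factor and $a>\dim W$; $\Sp_{2m}\times\SL_b$ on $\bc^{2m}\otimes\bc^b$ with $b$ odd; $\wedge^2\bc^{2m+1}$ and $\wedge^2\bc^{2m+1}\otimes\bc^2$ with $m\geq2$; and a half-spin representation of $\Spin_{10}$.
\end{enumerate}

Each space in (I) has the same relative invariant as one of parabolic type. To see this, replace the first family by the space of square matrices, and replace $G_2$, $\Spin_7$, $\Spin_9$, $\Spin_{11}$ by $\SO_7$, $\SO_8$, $\SO_{16}$, $\Spin_{12}$; the other families are already of parabolic type. For a regular irreducible space of parabolic type, $H^\flat$ is the centralizer of an $\mathfrak{sl}_2$-triple in a simple adjoint group, and the weighted Dynkin diagram of the triple has a single nonzero label, equal to $2$ \cite{Ru1}. By the tables in \cite[\S13.1]{Ca}, $\pi_0(H^\flat)$ is then an elementary abelian $2$-group, except for the following six orbits.
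\[
\begin{array}{l|l|l|l}
\text{orbit}&V&\pi_0(H^\flat)&(H^\flat)^0\\ \hline
G_2(a_1)&\sym^3\bc^2&S_3&1\\
D_4(a_1)\text{ in }E_6&\bc^2\otimes\bc^3\otimes\bc^3&S_3&\bg_m^2\\
D_4(a_1)\text{ in }E_7,\,E_8&\bc^2\otimes\wedge^2\bc^6,\ \ \bc^2\otimes\bc^{27}&S_3&\text{semisimple}\\
F_4(a_3)&\bc^2\otimes\sym^2\bc^3&S_4&1\\
E_8(a_7)&\bc^4\otimes\wedge^2\bc^5&S_5&1
\end{array}
\]
In the second row, diagonalizing a pencil of matrices identifies $H^\flat$ with the group of monomial matrices in $\PGL_3$.

\begin{proposition}\label{prop:base}
Let $\phi\colon H\to S_e$ be transitive.
\begin{enumerate}
\item If $e=2$, then $P(H,\phi)$ is generated by two elements.
\item If $e=3$, then $P(H,\phi)$ is cyclic. If it is nonzero, then $H^\flat$ is $S_4$ or the monomial group in $\PGL_3$, and $\phi$ comes from the quotient $H^\flat\to S_3$.
\item If $e\geq5$ and $\phi(H)\supset A_e$, then $e=5$ and $\phi$ induces an isomorphism $H^\flat\simeq S_5$.
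\end{enumerate}
\end{proposition}

\begin{proof}
Put $\pi=\pi_1(U)$. Let $\pi'$ be its commutator subgroup, and let $\pi^+$ be the subgroup corresponding to $H^+$. Since $\pi\neq1$, there is a relative invariant. There is only one irreducible one, so $\pi/\pi'=\bz$.

We first show that
\begin{equation}\label{eq:torsion}
P(H,\phi)_{\mathrm{tors}}\hookrightarrow\Hom(\pi'\cap\pi^+,\bc^\times)^{\pi^+}.
\end{equation}
Let $\chi$ represent a torsion class. By Lemma \ref{lem:characters}(1), some power $\chi^k$ is the restriction of a character $\lambda$ of $G$. On the universal cover of $G$, the character $\lambda$ has a $k$-th root. The preimages of $H$ and $H^+$ in this cover have component groups $\pi$ and $\pi^+$, and $\chi\lambda^{-1/k}$ is a character of $\pi^+$. Its restriction to $\pi'\cap\pi^+$ depends only on the class of $\chi$. If this restriction is trivial, then $\chi\lambda^{-1/k}$ extends to $\pi$, so $\chi$ extends to $H$. This proves \eqref{eq:torsion}.

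Suppose $V$ is not a castling transform of a space in the table. We claim that $\pi=\bz$, and that $\pi$ acts on $\pi_2(U)_\bq$ through a group of order at most $2$. In type (I), $\pi$ is a central extension of an elementary abelian $2$-group, through which it acts on $\pi_2(U)$. It is thus nilpotent with cyclic abelianization, hence cyclic. In type (II), Witt's theorem shows that the stabilizer in $\Sp_{2m}\times\SL_2$ is an extension of a maximal torus of $\SL_2$ by a connected group without characters. So a nonzero level set of the relative invariant is simply connected, $\pi=\bz$, and $\pi_2(U)_\bq$ is a line. This proves the claim. By \eqref{eq:rank} and \eqref{eq:torsion}, $P(H,\phi)$ is then free of rank at most $2$ for $e=2$, and zero for $e=3$. Case (3) cannot occur.

In the remaining cases, $\pi$ is a central extension of $\pi_0(H^\flat)=S_k$ with $3\leq k\leq5$. So $\pi'$ is $A_k$ or, for $k\geq4$, possibly its nonsplit double cover. The abelianization of $\pi'$ is trivial or of order $3$, and a generator of $\pi/\pi'$ inverts it. The representation $\pi_2(U)_\bq$ is zero, except in the second row, where it is the two-dimensional irreducible representation of $S_3$.

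If $\phi(H)$ is cyclic, then $\pi^+\supset\pi'$. Now \eqref{eq:rank} and \eqref{eq:torsion} give $P\subset\bz/3$ for $e=2$ and $P=0$ for $e=3$. Otherwise $\phi(H)$ has trivial center, so $\phi$ factors through $S_k$. This gives (3). For $e=k=3$ we have $\pi'\cap\pi^+=1$, so $P=\bz$ in the second row and $P=0$ in the others. For $e=3$ and $k=4$, the abelianization of $\pi'\cap\pi^+$ is the Klein group, on which $\pi^+$ acts nontrivially. So $P\subset\bz/2$.
\end{proof}

\section{Covers of degree at least three}\label{sec:higher}

In this section we show that the exceptional stabilizers in Proposition \ref{prop:base}(2) and (3) cannot act in any new way on the groups produced at later stages. We use the following standard fact twice:
\begin{equation}\label{eq:inner}
\text{if $N$ is closed and normal in $G$, then $G^0$ acts on $N_\red$ by inner automorphisms.}
\end{equation}
Indeed, we may assume that $N$ is reductive. Then $\operatorname{Lie}G=\operatorname{Lie}N+(\operatorname{Lie}G)^N$ by complete reducibility, so $G^0\subset N\cdot Z_G(N)$.

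Let $J_3=\bg_m^2\rtimes A_3\subset\PGL_3$ be the group of monomial matrices whose underlying permutation is even, and let $J_5=A_5$. Every closed subgroup of $J_e$ which maps onto $A_e$ has finite center, and its identity component is a torus.

\begin{definition}
Let $e\in\{3,5\}$. A homomorphism $\phi\colon H\to S_e$ is \emph{tame} if there are a closed subnormal subgroup $L\subset H$ of finite index with $\phi(L)=A_e$, and a homomorphism $j\colon L\to J_e$ lifting $\phi$, such that $L$ acts on $(\ker j)_\red$ by inner automorphisms.
\end{definition}

\begin{lemma}\label{lem:heredity}
If $\phi\colon H\to S_e$ is tame and $H$ acts prehomogeneously, then the restriction of $\phi$ to a generic stabilizer $H_x$ is tame.
\end{lemma}

\begin{proof}
The subgroup $L_x$ is subnormal of finite index in $H_x$, and $\phi(L_x)=A_e$. Put $N=\ker j$. We show that $L_x$ acts on $(N_x)_\red$ by inner automorphisms. Splitting the action of $L$ into stages, we may assume that it is irreducible. If $R_u(L)$ is transitive, then passing to stabilizers changes neither $L_\red$ nor $N_\red$. So we may assume that $L$ is reductive and acts linearly on a space $W$.

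We next arrange that a central $\bg_m\subset N$ acts by scaling. Put $\tilde L=L\times\bg_m$ and $\tilde N=N\times\bg_m$, with $\bg_m$ scaling $W$. The dense orbit is a cone, so $\tilde L_x\to\bg_m$ is surjective, with kernel $L_x$. Hence the identity component $Z$ of the center of $(\tilde L_x)_\red$ surjects onto $\bg_m$. Also $j(Z)=1$, because $j(\tilde L_x)$ has finite center. Thus $(\tilde N_x)_\red=(N_x)_\red\cdot Z$, and the assertion for $\tilde L$ implies that for $L$. We replace $L$ by $\tilde L$.

By hypothesis $L=NC$, where $C$ is the centralizer of $N$. The group $C$ is reductive and is a central extension of $j(L)$, so $C^0$ is a torus. Write $W=W_0\otimes W_1$, with $N$ acting on $W_0$ and $C$ on $W_1$. Let $\hat G=N\times\SL(W_1)$, and let $R$ be the image of $\hat G_x$ in $\PGL(W_1)$.

We claim that $R$ is connected. We may assume $R\neq\PGL(W_1)$. As $NC^0$ has a dense orbit on $W$, a maximal torus $T\subset\PGL(W_1)$ containing the image of $C^0$ has a dense orbit on $\PGL(W_1)/R$. The simple group $\PGL(W_1)$ acts faithfully on this variety. Since $T$ is commutative, it therefore acts freely on its dense orbit. The preimage of this orbit in the irreducible variety $\PGL(W_1)/R^0$ is a union of open orbits, so it is a single orbit. It maps bijectively to the free orbit below it, and so $R=R^0$.

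It follows that $\hat G_x$ is generated by $N_x$, by $\hat G_x^0$, and by central elements $(\zeta^{-1},\zeta)$ with $\zeta$ a root of unity. By \eqref{eq:inner}, $\hat G_x$ acts on $(N_x)_\red$ by inner automorphisms. Finally, every element of $L_x$ can be written as $nc$, with $n\in N$ and with $c\in C$ of determinant $1$ on $W_1$. It acts on $N_x$ in the same way as the element $(n,c|_{W_1})$ of $\hat G_x$.
\end{proof}

\begin{proposition}\label{prop:higher}
Let $H$ be accessible and let $\phi\colon H\to S_e$ be transitive.
\begin{enumerate}
\item If $e=3$, then $P(H,\phi)$ is cyclic, and $\phi$ is tame if $P(H,\phi)\neq0$.
\item If $e\geq5$ and $\phi(H)\supset A_e$, then $e=5$ and $\phi$ is tame.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the induction described after Definition \ref{def:accessible}. For $m=1$ we apply Proposition \ref{prop:base}. For tameness, let $j$ be the restriction of $H\to H^\flat$ to $\phi^{-1}(A_e)$, noting that $A_4\subset J_3$. The kernel of $j$ is the kernel of $G\to\GL(V)$, so \eqref{eq:inner} applies.

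Let $m\geq2$. If $\phi(K)=1$, both claims pass from $L$ to $H$ by Lemma \ref{lem:stage}(1) and Lemma \ref{lem:heredity}. Otherwise $\phi(K)\supset A_e$. Since $K$ is normal of finite index in $H$, tameness passes from $K$ to $H$. This proves (2), and it reduces (1) to showing that $\Pi=0$.

Suppose $0\neq\chi\in\Pi$. By Lemma \ref{lem:stage}(2), the set $\Omega_\chi$ has three elements and $Q$ permutes them transitively. Let $\phi'\colon L\to S_3$ be this action, and let $c$ be a branch component. By Lemma \ref{lem:stage}(3), $Q_c\subset\ker\phi'$. So $\bq^\scd\subset X(L^0)_\bq$ contains the regular representation of $\phi'(L)$. By \eqref{eq:rank}, $P(L,\phi')$ has rank at least $3-1=2$. This contradicts the induction hypothesis.
\end{proof}

\begin{corollary}\label{cor:four}
Let $d\geq4$, let $p$ be prime, and let $Y=\mathbb F_p^d/\mathbb F_p$ be the quotient by the diagonal. No accessible group surjects onto $\Gamma=Y\rtimes S_d$.
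\end{corollary}

\begin{proof}
Suppose $H$ does. For $d\geq5$, let $\phi$ be the map $H\to S_d$. For $d=4$, let $\phi$ be the map $H\to S_4\to S_3$. In the latter case $P(H,\phi)\neq0$, since the dihedral group of order $8$ has four characters and $S_4$ has only two. By Proposition \ref{prop:higher}, $d\leq5$ and $\phi$ is tame.

Let $\Gamma_1$ and $N_1$ be the images of $L$ and $\ker j$ in $\Gamma$. Then $\Gamma_1$ acts on $N_1$ by inner automorphisms. Since $\Gamma_1$ is subnormal, it contains every sufficiently long commutator $[\gamma,\gamma_1,\dots,\gamma_k]$ with $\gamma\in\Gamma$ and $\gamma_i\in\Gamma_1$.

If $d=5$, then $N_1=\Gamma_1\cap Y$ is abelian, so $\Gamma_1$ centralizes it. Hence $A_5$ acts unipotently on $Y$. This is impossible, because the action is faithful and $A_5$ is not a $p$-group.

Let $d=4$, and let $V_4\subset S_4$ be the Klein group. By subnormality, the image of $\Gamma_1$ in $S_4$ is $A_4$. Some $\theta\in\Gamma_1$ lying over a $3$-cycle centralizes $N_1$. The group
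\[
O=\big(\Gamma_1\cap(Y\rtimes V_4)\big)/N_1
\]
is a finite quotient of a closed subgroup of $\bg_m^2$. So it is abelian and generated by two elements.

If $p$ is odd, then $Y$ is a faithful irreducible representation of $A_4$. Hence $Y\subset\Gamma_1$ and $N_1\cap Y=1$. Then $N_1$ centralizes $Y$, so $N_1=1$. Thus $O=Y\rtimes V_4$, which is not abelian.

If $p=2$, let $Y_0\subset Y$ be the image of the vectors with sum zero. Then $Y_0\times V_4\simeq(\bz/2)^4$ is normal in $\Gamma$, and $\theta-1$ is invertible on it. So this subgroup lies in $\Gamma_1$ and meets $N_1$ trivially. It therefore embeds in $O$, which is again a contradiction.
\end{proof}

\section{Double covers}\label{sec:double}

For double covers the group $\Pi$ of Lemma \ref{lem:stage} need not vanish. It is killed by $2$, so it causes no difficulty for odd torsion. To handle the prime $2$ we need the following proposition.

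\begin{proposition}\label{prop:symmetric}
Let a connected group $G$ act prehomogeneously on $\ba$, with dense orbit $U$. Let $\theta$ be an affine automorphism normalizing the image of $G$. Let $f$ be a nonconstant squarefree relative invariant such that $\theta$ permutes the components of $V(f)$ and fixes none of them. Then the monodromy character $\psi$ of $\sqrt f$ does not occur in $\pi_2(U)_\bq$.
\end{proposition}

\begin{proof}
Take a counterexample with $\dim\ba$ minimal.

\emph{Step 1: reduction to a cyclic sum.}
Let $L$ be the Zariski closure of the group of affine transformations generated by $G$ and $\theta$. It preserves $U$, so we may assume $G=L^0$. The character $\psi$ factors through $\pi_0(G_x)$, and $P(G_x,\psi)$ is infinite by \eqref{eq:rank}.

Suppose $L$ preserves a nonzero proper space $W'$ of translations. If $f$ is pulled back from $\ba/W'$, then Lemma \ref{lem:stage}(1) shows that $\ba/W'$ is a smaller counterexample. Otherwise, multiply $\theta$ by an element of $G$ so that it fixes $x$. By homogeneity, the restriction of $f$ to the fiber through $x$ is nonconstant and squarefree, and $\theta$ fixes none of its components. The kernel in \eqref{eq:u} is finite, so the fiber is a smaller counterexample.

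Thus $L$ acts irreducibly. By Lemma \ref{lem:characters}(3), it is reductive and acts linearly, and the factors of $f$ are all the irreducible relative invariants and form one $\theta$-orbit. Since $\pi_0(L)$ is cyclic, Clifford theory gives $\ba=W_1\oplus\dots\oplus W_k$, where the $W_i$ are irreducible under $G$ and are permuted cyclically by $\theta$. Adjoining the scalings of the $W_i$ does not change $U$. So we may take $G=\bg_m^k\times G'$, where $G'$ is a product of simply connected simple groups, each acting nontrivially.

\emph{Step 2: products.}
Suppose that distinct factors of $f$ involve disjoint sets of summands. Up to codimension $2$, the space $U$ is then a product of at least two spaces $U_i$, with $\psi$ nontrivial on each $\pi_1(U_i)$. But $\pi_1(U_i)$ acts trivially on $\pi_2(U_j)$ for $j\neq i$, so $\psi$ does not occur in $\pi_2(U)_\bq$. This case is therefore excluded. In particular, $W_1$ has no relative invariant. Since $f$ exists, some simple factor acting on $W_1$ also acts on another summand.

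\emph{Step 3: large classical factors.}
Put $D=\dim W_1$. For a simple factor $S$ acting on $W_1$, let $\nu=\nu(S)$ be the number of summands on which it acts, and put $s(S)=\dim S/\nu$. Suppose that $W_1=\bc^a\otimes W'$, with $\dim W'=b$, where $S$ is $\SL_a$, or $\Sp_a$ with $a\geq4$, in its standard representation. We claim that
\begin{equation}\label{eq:small}
2a\leq\nu b\quad\text{if }S=\SL_a,\qquad a\leq\nu b-2\quad\text{if }S=\Sp_a.
\end{equation}

Suppose not. If a second $\theta$-conjugate of $S$ acted on $W_1$, we would have $b\geq a$. This forces $\nu=1$ and $b<2a$. The two conjugates would then be the only factors acting on $W_1$, and neither would act elsewhere, contrary to Step 2. So the conjugates of $S$ partition the summands into blocks of size $\nu$, and the powers of $\theta$ preserving $S$ are transitive on its block. That block therefore has one of the forms
\[
\bc^a\otimes\bc^{\nu b},\qquad\text{or}\qquad(\bc^a\otimes\bc^{\nu b/2})\oplus((\bc^a)^\vee\otimes\bc^{\nu b/2})\ \text{ with }S=\SL_a .
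\]
We replace all the blocks simultaneously by smaller ones, as follows.
\begin{itemize}
\item For $\SL_a$ and the first form, with $\nu b/2<a<\nu b$, take the castling transform.
\item For $\SL_a$ and the first form, with $a\geq\nu b$, take the invariant theory quotient by $S$. It is a line or a point.
\item For $\SL_a$ and the second form, take the quotient. As $a>\nu b/2$, it is $\bc^{\nu b/2}\otimes\bc^{\nu b/2}$.
\item For $\Sp_a$, take the quotient. As $a\geq\nu b-1$, it is $\wedge^2\bc^{\nu b}$.
\end{itemize}
The new space is again a prehomogeneous representation with an automorphism induced by $\theta$, and it has the same relative invariants. In each case the generic stabilizer in $S$ is an extension of a special linear or symplectic group by a unipotent group, either of which may be trivial. So the generic $S$-orbit is $2$-connected, and $\pi_1(U)$ and $\pi_2(U)$ are unchanged. This contradicts minimality and proves \eqref{eq:small}. Consequently
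\begin{equation}\label{eq:share}
s(\SL_a)\leq \frac D2-\frac1\nu,\qquad s(\Sp_a)\leq\frac D2-\frac a{2\nu}
\end{equation}
for such standard factors.

\emph{Step 4: counting dimensions.}
Since $\dim\ba\leq\dim G$, we have
\begin{equation}\label{eq:count}
D\leq1+\sum_Ss(S),
\end{equation}
where the sum is over the simple factors acting on $W_1$. By Step 2, $W_1$ is a castling transform of a space in the list (III) of \S\ref{SK}.

Suppose $W_1$ has at least three tensor factors. Then it is either not reduced or of the first kind in (III). So it has a standard factor $\SL_a$ with $a>b/2$, where $D=ab$. By \eqref{eq:share} and \eqref{eq:count}, the other factors have total dimension greater than $ab/2-1$. Their total dimension is at most $b^2/4+2$, and is at most $b^2/9+7$ if $b$ is odd. This leaves only $b=4$ and $a=3$. But $\bc^3\otimes\bc^2\otimes\bc^2$ has a relative invariant.

For the remaining cases we need one fact from Kimura's classification for simple groups \cite{Ki}. Consider a sum of copies of $\wedge^2\bc^{2m+1}$ and its dual, with $m\geq 2$, or a sum of half-spin representations of $\Spin_{10}$, with independent scalings. It is prehomogeneous only if it has one summand or two isomorphic summands. It then has no relative invariant, except that two half-spin representations have exactly one irreducible relative invariant.

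Suppose $W_1$ has two tensor factors, of dimensions $a\geq b$. There is no determinant, so $a>b$. The factor $S$ acting on the smaller space satisfies $s(S)\leq D/2-1$. Indeed, if $\nu\geq2$ then $s(S)\leq(b^2-1)/2$. If $\nu=1$ and $S$ is a standard factor, we use \eqref{eq:share}. In all other cases $\dim S<b(b+1)/2$. By \eqref{eq:count}, the other factor $S'$ has $s(S')\geq D/2$, so it is not a standard factor. By (III), $W_1$ is $\wedge^2\bc^{2m+1}\otimes\bc^b$ with $b\in\{2,a-2,a-1\}$, or a half-spin representation tensored with $\bc^{15}$. In these cases $\dim S'<3a$, so $b<6$, and hence $W_1=\wedge^2\bc^{2m+1}\otimes\bc^2$. If $\nu(S')\geq2$, then \eqref{eq:count} gives $4m^2+2m\leq2m^2+2m+4$, which is false. If $\nu(S')=1$, then the product of the conjugates of $S'$ has no nonconstant invariants on $\ba$, so $f$ cannot exist.

Finally, suppose only one simple factor $S$ acts on $W_1$. Then $s(S)\geq D-1\geq D/2$, so $W_1$ is $\wedge^2\bc^{2m+1}$ or a half-spin representation. The space $\ba$ is an outer direct sum of blocks, one for each conjugate of $S$. Each block has at most one irreducible relative invariant. This was excluded in Step 2.
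\end{proof}

\begin{proposition}\label{prop:double}
If $H$ is accessible and $\phi\colon H\to S_2$ is surjective, then $P(H,\phi)$ is generated by two elements.
\end{proposition}

\begin{proof}
We use the same induction as before. By Proposition \ref{prop:base} and Lemma \ref{lem:stage}, we may assume that $m\geq2$, $\phi(K)\neq1$ and $\Pi\neq0$. We will show that $P(H,\phi)$ is finite, that $P(H,\phi)[2]=\Pi$, and that $|\Pi|\leq4$. This suffices, because the odd part of $P(H,\phi)$ embeds in $P(K,\phi)$. We will use the following consequence of Lemma \ref{lem:characters}(2) and (3): at any irreducible stage,
\begin{equation}\label{eq:unique}
\text{$K$ has at most one $Q$-invariant character of order $2$.}
\end{equation}

Choose $0\neq\chi\in\Pi$ and $\theta\in H$ with $u_\chi(\theta)=-1$. By Lemma \ref{lem:stage}(3), $\theta$ permutes the branch components and fixes none of them. Proposition \ref{prop:symmetric}, applied to $L^0$, shows that $P(K,\phi)$ is finite. Hence so is $P(H,\phi)$.

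Next let $\chi\in X(H^+)$ be such that $\chi^2$ extends to $H$. Choose $\sigma\in K\smallsetminus K^+$ and put $\eta=\chi/\chi^\sigma$. Then $\eta^2=1$, $\eta^\sigma=\eta$ and $\eta(\sigma^2)=1$. So $\eta$ extends to a character of $H$ with values in $\pm1$. By \eqref{eq:unique}, the restriction of this character to $K$ is $1$ or $\phi$. Hence $\eta$ is trivial on $K^+$. Thus $\chi|_{K^+}$ is $\sigma$-invariant, and it extends to $K$. This proves $P(H,\phi)[2]=\Pi$.

Finally, let $\mathcal E\subset\Hom(L,\pm1)$ be the image of $\Pi$ under \eqref{eq:u}. Each $u\in\mathcal E$ is trivial on $Q_c$, for $c$ a branch component. So $u$ occurs in $\bq^\scd\subset X(L^0)_\bq$, and $P(L,u)$ is infinite for $u\neq1$. Go back along the chain from $L=H_{m-1}$ to the last index $i$ at which $\mathcal E$ is nontrivial on $K_i=H_i\cap H_{i-1}^0$. At each step passed on the way, Lemma \ref{lem:stage}(1) extends the characters in $\mathcal E$ and keeps their groups $P$ infinite. Such an $i\geq 1$ exists because $H_0$ is connected.

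Every nontrivial $u\in\mathcal E$ now occurs in $X(H_i^0)_\bq=X(K_i^0)_\bq$. By \eqref{eq:unique}, half of the elements of $\mathcal E$ restrict to one and the same nontrivial character $\psi$ of $K_i$. By \eqref{eq:rank} and the induction hypothesis,
\[
|\mathcal E|/2\leq\rk P(K_i,\psi)\leq2 .
\]
So $|\Pi|\leq4$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:conclusion}

If $d+r\leq4$, linear parameterizations exist by Proposition \ref{prop:linear}.

For the converse we work over $\bc$ and put $A=\mu_n^r$. The open substack of $\sct_{d,\bn}$ where the cover is \'etale is the classifying stack of $\Gamma=A^d\rtimes S_d$. For $\scs_{d,\bn}$ it is the classifying stack of $\Gamma=(A^d/A)\rtimes S_d$, by Lemma \ref{lem:gerbe}.

Let $G$ be connected, let $U$ be an invariant open subset of a representation, and suppose that a morphism from $[U/G]$ to one of these stacks is bijective on isomorphism classes over all fields containing $\bc$. The preimage of the \'etale locus is open and consists of a single orbit. Its stabilizer $H$ is therefore accessible, and we get a homomorphism $H\to\Gamma$. Take a Galois extension with group $\Gamma$ of a field containing $\bc$. The corresponding $\Gamma$-torsor is induced from an $H$-torsor, but it is not induced from any proper subgroup of $\Gamma$. So $H\to\Gamma$ is surjective.

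For any prime $p$ dividing $n$, the group $\Gamma$ surjects onto $(\mathbb F_p^d/\mathbb F_p)\rtimes S_d$. Corollary \ref{cor:four} gives $d\leq3$.

Let $\phi$ be the map to $S_d$. Since $\ker(H\to\Gamma)\subset H^+$, the group $P(\Gamma,\phi)$ embeds in $P(H,\phi)$. By Propositions \ref{prop:higher} and \ref{prop:double}, it is generated by $4-d$ elements.

For $\sct_{d,\bn}$, a character $\chi$ of $A$ gives the character $(a_1,\dots,a_d)\mapsto\chi(a_1)$ of $\Gamma^+$. This extends to $\Gamma$ only if $\chi=1$. So $P(\Gamma,\phi)$ contains $(\bz/n)^r$, and $r\leq4-d$.

For $\scs_{d,\bn}$ we use the character $\chi(a_1^{1-d}a_2\cdots a_d)$ instead. It extends to $\Gamma$ only if $\chi^d=1$. So $P(\Gamma,\phi)$ has $(d\cdot\bz/n)^r$ as a subquotient. As $d$ is prime and $n\geq2$, this again gives $r\leq4-d$ unless $n=d$. \qed

\end{document}
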